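\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sJ}{\mathsf J}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Circular sums of functions of product type]{Lusin's conjecture for circular sums of functions of product type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B08, 42B25}

\begin{abstract}
We prove that the circular partial sums of the Fourier series or Fourier integral of $f(x)g(y)$ converge almost everywhere for all $f,g\in L^2$. More generally, the maximal disc multiplier maps kernels of trace class operators boundedly into $L^2$. No smoothness is assumed. The proof combines the variation norm Carleson theorem with bilinear estimates along the circle and a chaining argument for martingales.
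\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Almost everywhere convergence of spherical partial sums is a long-standing question in the theory of multiple Fourier series. In the plane, the circular partial sums and their maximal operator are
\[
S_RF(z)=\int_{|\zeta|<R}\widehat F(\zeta)e^{iz\cdot\zeta}\,d\zeta,\qquad S^*F=\sup_{R>0}|S_RF|.
\]
Here $z=(x,y)$, $\zeta=(\xi,\eta)$, and $\widehat F$ is normalized so that $S_\infty F=F$. On $\T^2$ the integral becomes a sum. Lusin's conjecture for circular sums asserts that $S_RF\to F$ almost everywhere for every $F\in L^2$. It would follow from
\begin{equation}\label{goal}
\|S^*F\|_2\lesssim\|F\|_2 .
\end{equation}

The one-dimensional conjecture was proved by Carleson \cite{Ca}. Fefferman \cite{F1} and Sj\"olin \cite{Sj} extended his theorem to square sums. Fefferman also showed that unrestricted rectangular sums may diverge \cite{F2}, and that $S_R$ is unbounded on $L^p$ for $p\neq2$ \cite{F3}. Spherical sums of $L^2$ functions converge along lacunary radii \cite{CRV}, off the support of the function \cite{CS,As}, and under a logarithmic smoothness assumption \cite{CS,CMP}. Recently Zhang \cite{Zh} disproved the analogous conjecture for some metrics arbitrarily close to the flat one. The Euclidean conjecture remains open; see \cite[Section 1.2]{Zh}.

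Problems about the ball multiplier have two classical test classes: radial functions, and functions of product type $(f\otimes g)(x,y)=f(x)g(y)$. For radial functions, Lusin's conjecture was settled by Kanjin \cite{Ka} and Prestini \cite{Pr}, who reduced it to one variable. For functions of product type, Igari \cite{Ig1,Ig2} and Tanaka \cite{Ta} proved Bochner--Riesz and Kakeya estimates in higher dimensions. Restricting $S_R(f\otimes g)$ to the diagonal gives the bilinear disc multiplier, which Grafakos and Li \cite{GL} bounded for fixed $R$. The known maximal estimates in the bilinear setting, such as \cite{JS}, concern means of positive order. To our knowledge, almost everywhere convergence of $S_R(f\otimes g)$ was not known even for continuous $f$ and $g$.

The purpose of this paper is twofold.
\begin{itemize}
\item We prove \eqref{goal}, and hence Lusin's conjecture, for all functions of product type. Convergence for all trace class kernels follows.
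\item We develop a way to use the curvature of the circle without any loss in the number of scales. Loss-free estimates are what allow us to dispense with smoothness.
\end{itemize}

\section{Main results}
\subsection{Circular sums of functions of product type}
\begin{theorem}\label{main}
For all $f,g\in L^2(\R)$,
\[
\|S^*(f\otimes g)\|_{L^2(\R^2)}\le C\|f\|_2\|g\|_2 .
\]
The same inequality holds on $\T^2$.
\end{theorem}
Write $\|F\|_{\mathrm{tr}}$ for the trace norm of the integral operator with kernel $F$.
\begin{coro}\label{trace}
On $\R^2$ and on $\T^2$ we have $\|S^*F\|_2\le C\|F\|_{\mathrm{tr}}$. If $\|F\|_{\mathrm{tr}}<\infty$, then $S_RF\to F$ almost everywhere.
\end{coro}
The inequality follows from Theorem \ref{main} and the singular value decomposition. Convergence follows because band-limited kernels are dense in the trace class.

\subsection{The estimate on a unit frequency square}
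Let $I_0,J_0$ be unit intervals with integer endpoints. Let $P(\zeta)=a(\xi)+b(\eta)$, where $a,b$ are real quadratic polynomials with $a'',b''\ge0$ and $1\le a''+b''\le4$. Assume that $1\le a',b'\le5$ within distance $1/2$ of $I_0$ and $J_0$ respectively. For $f,g\in L^2(\R)$ with spectra in $I_0,J_0$, put
\[
Z(N,z)=\one_{\{P<N\}}(D)(f\otimes g)(z).
\]
We need to bound $Z$, and also to record where it varies with $N$. A \emph{cut} is a triple $e=(N_e,X_e,w_e)$ such that $w_e\geq0$ and, for some integer $j_e\ge0$, we have $N_e\in4^{-j_e}\Z$ and $X_e$ is an interval of length $2^{j_e}$.

\begin{theorem}\label{unit}
The following hold with absolute constants.
\begin{enumerate}
\item $\|\sup_N|Z(N,\cdot)|\|_2\lesssim\|f\|_2\|g\|_2$.
\item There are functions $\Psi$ and $\mathcal E_m$, $m\ge0$, with $\|\Psi\|_2\lesssim\|g\|_2$ and $\|\mathcal E_m\|_2\lesssim2^{-c_1m}\|f\|_2\|g\|_2$, where $c_1>0$, and with the following property. For each $m$ and almost every $y$ there is a family of cuts with $\sum_ew_e|X_e|\lesssim2^{C_1m}\|f\|_2^2\Psi(y)^2$ such that, for almost every $x$ and all $N<N'$,
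\[
|Z(N,z)-Z(N',z)|\le\mathcal E_m(z)+\Big(\sum_{e:\,x\in X_e,\ N\le N_e\le N'}w_e\Big)^{1/2}.
\]
\end{enumerate}
\end{theorem}

The proof organizes frequencies into trees, in the tradition of \cite{F4,LT}. The product structure enters through two facts from the bilinear theory. First, an average of $|f\otimes g|$ along a line is at most a product of one-dimensional $L^2$ averages; this is the pointwise bilinear Kakeya estimate of \cite{BCS}. Second, disjoint arcs of a monotone curve have disjoint projections on the axes, as used in \cite{GL,BG,BCS}. These facts give a borderline bound for each level of trees. To gain a power we use the $L^4$ orthogonality of Fefferman and C\'ordoba (see \cite{Co}) on small boxes.

Theorem \ref{main} follows by summing over the arcs that approach the coordinate axes. For this we average over Haar systems, as in \cite{Pe}, and use part (2) of Theorem \ref{unit} to construct sequential covers in the sense of \cite{RST}.

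\section{Basic framework for Theorem \ref{unit}}
\subsection{Notation and known results}
Let $M$ be the uncentered Hardy--Littlewood maximal operator, and let $M_qf=(M|f|^q)^{1/q}$. We write $[c\pm s]=[c-s,c+s]$, $f_I=\one_I(D)f$, and $f_I^*=\sup|f_{I'}|$, where the supremum is over intervals $I'\subset I$. The norm $V^r$ is the sum of the supremum norm and the $r$-variation, and $V_rf(x)$ is the $V^r$ norm of $N\mapsto f_{(-\infty,N)}(x)$. We use the following two theorems:
\begin{align}
\|V_rf\|_u&\lesssim\|f\|_u &&(2<r<\infty,\ r'<u<\infty),\label{var}\\
\|f^*_\R\|_{L^u(w)}&\lesssim\|f\|_{L^u(w)} &&(1<u<\infty,\ w\in A_u).\label{HY}
\end{align}
The first is from \cite{OSTTW}, and the second from \cite{HY,GMS}.

Fix constants $0<\gamma\ll\beta\ll1$. Put $r=2+\gamma$ and $p=10/\gamma$, and fix $q_0\in(r',2)$. An exponent $q\in(q_0,2)$ will be chosen in Lemma \ref{tree}. We also fix large integers $C_0\ll L\ll j_0$. Thresholds $\epsilon$ range over $2^{\Z/4}$.

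Let $\chi$ be smooth, even, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. Put $\psi(t)=\chi(t)-\chi(4t)$ and
\[
\theta(\lambda)=\frac{i}{2\pi}\int e^{it\lambda}\psi(t)\frac{dt}t,\qquad Z_j(N,\cdot)=\theta\big(4^j(P(D)-N)\big)(f\otimes g).
\]
Then $Z=Z_{\mathrm{sm}}+\sum_{j\ge j_0}Z_j$ pointwise. The multiplier of $Z_{\mathrm{sm}}$ is smooth, so
\begin{equation}\label{smooth}
|Z_{\mathrm{sm}}(N,z)|+|\partial_NZ_{\mathrm{sm}}(N,z)|\lesssim\inf_{[x\pm1]}Mf\cdot Mg(y).
\end{equation}
We call $j$ the \emph{scale}. Let $\mathcal D_j$ be the family of dyadic intervals of length $4^j$, and let $X_j(x)$ be the one containing $x$.

\subsection{Reduction to a single square}
A \emph{tile} is a pair $(I,X)$, where $I\subset I_0$ is dyadic of length $2^{-j}$ and $X\in\mathcal D_j$. It is \emph{$\epsilon$-heavy} if $\fint_X(f_I^*)^q>\epsilon^q$. It is an \emph{$\epsilon$-top} if, in addition, no other $\epsilon$-heavy tile $(I',X')$ has $I'\subset I$ and $X'\supset X$. By \eqref{var}, the lengths $|X|$ of $\epsilon$-heavy tiles are bounded. So for every heavy $(I,X)$ there is a top $(I',X')$ with $I'\subset I$ and $X'\supset X$.

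A top $(I',X')$ is \emph{present} on $X\in\mathcal D_j$ if $|X'|\ge|X|$ and $X\subset LX'$. Let $n_\epsilon(X)$ be the number of $\epsilon$-tops present on $X$, and set
\[
\phi(X)^2=\big(\inf_XMf\big)^2+\sum_\epsilon\epsilon^2n_\epsilon(X)^{1-\gamma}.
\]
This quantity can only increase as $X$ shrinks.

\begin{lemma}\label{height}
There is a function $\Phi\geq Mf$ with $\|\Phi\|_2\lesssim\|f\|_2$ such that $\phi(X)\le\Phi$ on each $X$.
\end{lemma}
\begin{proof}
Let $n_\epsilon=\sum\one_{LX}$, summed over all $\epsilon$-tops $(I,X)$, and put $\Phi^2=(Mf)^2+\sum_\epsilon\epsilon^2n_\epsilon^{1-\gamma}$. The tops with $x\in X$ have disjoint frequency intervals. Hence
\[
\epsilon^rn_\epsilon\lesssim\sum\big(M_q(\one_Xf_I^*)\big)^r,\qquad\sum\one_X(f_I^*)^r\le(V_rf)^r .
\]
Fix $u\in(q,2)$ and $\lambda>0$. Split each $\one_Xf_I^*$ according to whether $V_rf>\lambda$, and apply the Fefferman--Stein inequality in $L^u(\ell^r)$ and $L^3(\ell^r)$ to the two parts. This gives
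\[
|\{\epsilon n_\epsilon^{1/r}\ge\lambda\}|\lesssim\int\min\big\{(V_rf/\lambda)^u,(V_rf/\lambda)^3\big\}.
\]
Take $\lambda=2^{l/r}\epsilon$ and sum in $\epsilon$. We get $\sum_\epsilon\epsilon^2|\{n_\epsilon\ge2^l\}|\lesssim2^{-2l/r}\|V_rf\|_2^2$. Since $2/r>1-\gamma$, the lemma follows from \eqref{var}.
\end{proof}

Define $\phi'$ and $\Psi$ from $g$ in the same way. For $\alpha,\alpha'\in2^\Z$, consider the squares $X\times Y$ with $X,Y\in\mathcal D_j$, $j\ge j_0$, such that $\phi(X)\in(\alpha/2,\alpha]$ and $\phi'(Y)\in(\alpha'/2,\alpha']$. Each of them lies in a maximal one $Q_0=X_0\times Y_0$, of side $4^{j_1}$ say. For $z\in Q_0$, the scales of those containing $z$ form an interval $[j(z),j_1]$. Thus
\begin{equation}\label{localize}
\sum_{j\ge j_0}Z_j=\sum_{\alpha,\alpha',Q_0}\alpha\alpha'\one_{Q_0}Z^{Q_0},\qquad Z^{Q_0}(N,z)=\frac1{\alpha\alpha'}\sum_{j(z)\le j\le j_1}Z_j(N,z).
\end{equation}
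If nonnegative functions $u_{Q_0}$ satisfy $\fint_{Q_0}u_{Q_0}^4\le1$, then
\begin{equation}\label{sparse}
\Big\|\sum\alpha\alpha'\one_{Q_0}u_{Q_0}\Big\|_2\lesssim\|f\|_2\|g\|_2 .
\end{equation}
Indeed, $\sum\alpha\alpha'\one_{Q_0}\lesssim\Phi\otimes\Psi$, so the pairing of the left-hand sum with $h\ge0$ is $\lesssim\int(\Phi\otimes\Psi)M_{4/3}h$.

From now on we fix $Q_0$ and normalize $\alpha=\alpha'=1$. All intervals $X$ that occur then satisfy
\begin{equation}\label{normal}
\inf_XMf\le1,\qquad n_\epsilon(X)\le\epsilon^{-2/(1-\gamma)},
\end{equation}
and similarly for $g$.

\subsection{Decomposition into trees}
For $k\in\Z$ put $\epsilon_k=2^{-k/4}$ and $K_k=\max(1,2^{k/2})$. Choose $k_1$ with $K_{k_1}^\gamma\ge2^{j_1}$. We construct finite sets $\Gamma_k(X)$ for $k\le k_1$ and $X\in\mathcal D_j$, $X\subset X_0$. We proceed by decreasing $j$ and, for each $j$, by decreasing $k$. Start with the set $\Gamma_k$ of the parent of $X$, or with the empty set if $X=X_0$. Then do the following.
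\begin{itemize}
\item Add the centers of the frequency intervals of the $\epsilon_k$-tops present on $X$.
\item If $2^j\le K_k^\gamma$, add $2^{-j}\Z\cap I_0$.
\item As long as two points of $\Gamma_{k+1}(X)$ are within $L2^{-j}$ of each other, and neither is within $L2^{-j}$ of $\Gamma_k(X)$, add one of them.
\end{itemize}
Along a nested chain of intervals, the pairs used in the last step are disjoint. So \eqref{normal} gives $\#\Gamma_k\le CK_k^{1+2\gamma}\one_{k\geq0}+\frac12\#\Gamma_{k+1}$. It follows that $\#\Gamma_k\lesssim K_k^{1+2\gamma}$, and that $\Gamma_k=\emptyset$ for $k<-k_0$, where $k_0$ is a constant. We write $\Gamma_{<k}$ and $\Gamma_{\le k}$ for the unions over the indicated levels.

Put $\varrho_k=1+(k+k_0+1)^{-1}$ and
\[
E_{k,j}=\bigcup_{l\le k}\ \bigcup_{c\in\Gamma_l(X_j(x))}[c\pm\varrho_l2^{-j}].
\]
Let $\chi_{k,j}$ be the convolution of $\one_{E_{k,j}}$ with a mollifier of radius $2^{-j}/10$. If $2^j\le K_k^\gamma$, then $\chi_{k,j}=1$ on $I_0$.

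\begin{lemma}\label{decomp}
At each $x$ we can write $\chi_{k,j}-\chi_{k-1,j}=\sum_Tm_{T,j}$, where $T$ runs through $O(K_k^{1+3\gamma})$ \emph{trees of level $k$}. Each tree has a center $c_T$, a width $\rho_T\in\{3,1/L\}$, and an interval of scales outside which $m_{T,j}=0$. Moreover:
\begin{enumerate}
\item $m_{T,j}$ is a smooth bump adapted to $[c_T\pm\rho_T2^{-j}]$, determined by $X_j(x)$. If $T$ has more than one scale, then $m_{T,j}(c_T)=1$ at each of them.
\item The trees of level $k$ fall into $O(1)$ classes. The intervals $[c_T\pm L\rho_T2^{-j}/10]$ of two different trees in one class are disjoint, whichever of their scales are used.
\item If $j$ is a scale of $T$, then $\fint_{[x\pm C_04^j]}\big(f^*_{[c_T\pm C_0\rho_T2^{-j}]}\big)^q\lesssim\epsilon_k^q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $c\in\Gamma_k$ \emph{isolated} at scale $j$ if $\dist(c,\Gamma_{<k})>2L2^{-j}$. By construction, no other point of $\Gamma_k$ then lies within $L2^{-j}$ of $c$. Once isolation is lost as $j$ decreases, it is never regained. So the mollified indicators of $[c\pm\varrho_k2^{-j}]$, over the scales at which $c$ is isolated, form a tree of width $3$. These trees make up one class.

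The rest of $E_{k,j}\setminus E_{k-1,j}$ comes from points $c\in\Gamma_k$ with
\[
(\varrho_{k-1}-\varrho_k)2^{-j}\le\dist(c,\Gamma_{<k})\le2L2^{-j}.
\]
A given point has this property at $O(\log 2K_k)$ scales. Mollify this remaining set, and split it by a smooth partition of unity centered on $L^{-1}2^{-j}\Z$. Each piece is a tree of width $1/L$ with a single scale. Its center is at distance between $0.8\cdot2^{-j}$ and $3L2^{-j}$ from $\Gamma_{<k}$. Sort these trees by the residues of $j$ and of $L2^jc_T$ modulo $L$. Then (2) is clear for equal scales, and for different scales it follows from the two distance bounds.

In both cases the interval in (2) misses $\Gamma_{k-1}$. Cover $[c_T\pm C_0\rho_T2^{-j}]\times[x\pm C_04^j]$ by $O(1)$ tiles of scale between $j$ and $j+O(1)$, with frequency intervals inside the interval in (2). If one of them were $\epsilon_{k-1}$-heavy, the corresponding top would be present on $X_j(x)$ and would put a point of $\Gamma_{k-1}$ in that interval. This proves (3).
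\end{proof}

Objects built from $g$ carry a prime. On $I_0\times J_0$ we have
\begin{equation}\label{telescope}
1=\sum_k\Big[(\chi_{k,j}-\chi_{k-1,j})\otimes\chi'_{k,j}+\chi_{k-1,j}\otimes(\chi'_{k,j}-\chi'_{k-1,j})\Big].
\end{equation}
The two terms are treated in the same way, with the roles of $f$ and $g$ exchanged, so we consider the first. Fix $k$ and one class of trees of level $k$, and write $K=K_k$. Only scales with $2^j>K_{k-1}^\gamma$ contribute, and we discard the others. Put
\[
U_T(N,z)=\sum_{j(z)\le j\le j_1}(m_{T,j}\otimes\chi'_{k,j})(D)Z_j(N,\cdot)(z),\qquad U=\sum_TU_T .
\]
Expanding $\chi'_{k,j}$ into trees $T'$ of levels $l\le k$ gives $U_T=\sum_{T'}U_{T,T'}$. A superscript $\sJ$ restricts a sum to an interval $\sJ$ of scales.

We write $A\lessapprox A'$ for $A\lesssim K^{C\gamma}A'$. Here, and in powers of $B=K^\beta$, the exponent $C$ is independent of $\beta$ and $\gamma$. A term of scale $j$ is \emph{negligible} if it is $O(2^{-1000j/\gamma})$. All negligible terms in $U$ together contribute $O(K^{-100})$.

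\section{Auxiliary results for Theorem \ref{unit}}
\subsection{The estimate for one tree}
Fix a center $\zeta_0=(\xi_0,\eta_0)$ within $1/4$ of $I_0\times J_0$, and widths $\rho,\rho'\approx1$. A \emph{packet} of scale $j$ is a family of multipliers
\[
\int e^{i4^jt(P(\zeta)-N)}\sigma\big(t,2^j(\zeta-\zeta_0)\big)\,dt,\qquad N\in\R,
\]
where $\sigma$ is supported in $[-3,3]\times[-\rho,\rho]\times[-\rho',\rho']$ and its derivatives up to a fixed large order are $O(1)$. A \emph{tree sum} is a family
\[
\sum_{j'\le j\le j''}\theta\big(4^j(P(\zeta)-N)\big)\sigma_j\big(2^j(\zeta-\zeta_0)\big),
\]
where the $\sigma_j$ are bumps of the same kind on $[-\rho,\rho]\times[-\rho',\rho']$ with $\sigma_j(0)=1$. Packets and tree sums are called \emph{admissible}.

Fix a square $Q$ of side $4^{i_1}$ and thresholds $\epsilon,\epsilon'\lesssim1$. We say that $z\in Q$ is \emph{tame from scale $i\le i_1$} if $2^{-i}\lesssim\epsilon^{\gamma/2}$,
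\[
\sup_{\ell\ge4^i}\fint_{[x\pm\ell]}|f|\lesssim1,\qquad\sup_{i\le j\le i_1}\fint_{[x\pm C_04^j]}\big(f^*_{[\xi_0\pm C_0\rho2^{-j}]}\big)^q\lesssim\epsilon^q,
\]
and the same conditions hold for $g,y,\eta_0,\rho',\epsilon'$. Let $G$ be the set of tame points, and let $i(z)$ be the least such $i$. Apply to $f\otimes g$ all admissible families with scales in $[i(z),i_1]$, and evaluate at $z$. Let $\mathcal T_\infty(z)$ and $\mathcal T_r(z)$ be the suprema of the resulting $L^\infty$ and $V^r$ norms in $N$. Both are set equal to zero off $G$.

The next lemma is a localized variational version, for product functions, of the anisotropic Carleson theorem of Roos \cite{Ro}.

\begin{lemma}\label{tree}
If $q$ is close enough to $2$, then
\[
\Big(\fint_Q\mathcal T_\infty^p\Big)^{1/p}+\Big(\fint_Q\mathcal T_r^{q_0}\Big)^{1/q_0}\lesssim\epsilon\epsilon'.
\]
\end{lemma}
\begin{proof}
Keep $G$ and $i(\cdot)$ fixed, so that $\mathcal T_\infty$ and $\mathcal T_r$ act on arbitrary pairs of functions. Call $f$ \emph{$u$-normalized} if $\|f\|_u^u\lesssim4^{i_1}$ and $\fint_{[x\pm\ell]}|f|^u\lesssim1$ for all $z\in G$ and $\ell\ge4^{i(z)}$. The same term applies to $g$.

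\smallskip\noindent\textbf{Step 1.} We claim that
\begin{align}
\|\mathcal T_r(f,g)\|_{q_0}&\lesssim\|f\|_{q_0}\|g\|_{q_0}&&\text{for all }f,g,\label{t1}\\
\fint_Q\mathcal T_\infty(f,g)^{2p}&\lesssim1&&\text{for $2$-normalized }f,g.\label{t2}
\end{align}
Modulate so that $\zeta_0=0$, shift $N$ so that $P(0)=0$, and let $v=\nabla P(0)$. The quadratic part of the phase can be absorbed in the bumps. A tree sum then has the form
\[
\sum_j\int e^{it(v\cdot\zeta-N)}\sigma_j(4^{-j}t,2^j\zeta)\psi(4^{-j}t)\frac{dt}t,\qquad\sigma_j(\cdot,0)=1.
\]

Consider a stationary process with values $\pm1$ that changes sign at rate one, and let $b_t$ be one quarter of its integral from $0$ to $t$. Put $\mathfrak m_t(\xi)=\chi(\xi)\,\E e^{i\xi b_t}$. By the telegraph equation \cite{Kac},
\[
\mathfrak m_t(\xi)=\chi(\xi)e^{-|t|}\big(\cosh\omega t+\omega^{-1}\sinh\omega|t|\big),\qquad\omega=\sqrt{1-\xi^2/16}.
\]
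For $|t|\approx4^j$ this is smooth in $4^{-j}t$ and Schwartz in $2^j\xi$, uniformly in $j$. Also $\mathfrak m_t(0)=1$. We write $\sigma_j$ as $\mathfrak m_t\otimes\mathfrak m_t$ plus a remainder.

\emph{The main term.} Let $b'$ be an independent copy of $b$, and put
\[
h(t)=\big(\chi(D)f\otimes\chi(D)g\big)\big(z+tv+(b_t,b'_t)\big).
\]
The main term is the expectation of
\begin{equation}\label{carl}
\int h(t)e^{-iNt}\sum_{j'\le j\le j''}\psi(4^{-j}t)\frac{dt}t .
\end{equation}
Moving $z$ along the path while shifting the two processes is a measure preserving flow. The $V^r$ norm of \eqref{carl} is $\lesssim V_rh(0)$. So \eqref{var} and Calder\'on's transference argument \cite{Cal} give \eqref{t1} for this term.

Both coordinates of the path increase with speed $\approx1$. For $2$-normalized $f,g$ and $z\in G$, the Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{line}
\fint_{-\ell}^\ell|h|\le C\qquad(\ell\ge4^{j'}).
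\end{equation}
For a function $h$ on $\R$, let $\mathcal Ah(0)$ be the supremum of the moduli of \eqref{carl} over all $N$ and all $j'\le j''\le i_1$ satisfying \eqref{line}. Define $\mathcal Ah$ at other points by translation. Under \eqref{line}, moving the base point by at most $4^{j'}$ changes the modulus of \eqref{carl} by $O(1)$. Also $Mh\le C'$ at half of these base points. Hence $\mathcal Ah\le C''+C''M(\one_{\{Mh\le C'\}}h^*_\R)$. The weight $(Mh)^{2-2p}$ lies in $A_{2p}$ uniformly in $h$, because its dual weight $(Mh)^{(2p-2)/(2p-1)}$ lies in $A_1$. By \eqref{HY},
\[
\int(\mathcal Ah-C'')_+^{2p}\lesssim\int(h_\R^*)^{2p}(Mh)^{2-2p}\lesssim\int|h|^2 .
\]
Apply this to $h\one_{[-R,R]}$, integrate over the flow, divide by $R$, and let $R\to\infty$. This gives \eqref{t2} for the main term.

\emph{The remainder.} It vanishes at $\zeta=0$. Split it into a piece on $|\zeta|\lesssim2^{-3j/2}$, of size $2^{-j/2}$, and pieces on $|\zeta|\approx2^{n-j}$, $n>-j/2$, of size $2^{-|n|}$. Cut each annulus into $O(1)$ small squares and separate the variables by Fourier series. Up to summable coefficients, we are left with terms
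\[
A_j(N,z)=4^{-j}\int e^{-iNt}\sigma(4^{-j}t)\,(f_j\otimes g_j)(z+tv)\,dt .
\]
Here $\sigma$ is a bump, and $f_j,g_j$ are smooth frequency projections at scale $2^{n-j}$. The Hausdorff--Young and Plancherel--P\'olya inequalities give
\begin{equation}\label{elem}
\|A_j\|_{V^r}\lesssim\Big(\fint_{|t|\le3\cdot4^j}|(f_j\otimes g_j)(z+tv)|^{r'}dt\Big)^{1/r'},
\end{equation}
and Cauchy--Schwarz gives
\begin{equation}\label{elem2}
|A_j|^2\lesssim\fint_{CX_j(x)}|f_j|^2\fint_{CX_j(y)}|g_j|^2 .
\end{equation}
Since $r'<q_0$, these bounds settle \eqref{t1} and \eqref{t2} for single packets and for the pieces of size $2^{-j/2}$. It remains to sum in $j$ for fixed $n$. Since $v_1,v_2\approx1$, each small square is of one of two kinds.

In the first kind, $|\xi|\approx|\eta|\approx2^{n-j}$. Minkowski's inequality, \eqref{elem} and Littlewood--Paley theory give
\[
\Big\|\sum_j\|A_j\|_{V^r}\Big\|_{q_0}\lesssim\sum_j\|f_j\|_{q_0}\|g_j\|_{q_0}\lesssim\|f\|_{q_0}\|g\|_{q_0},
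\]
where we used $q_0\le2$. If $f$ is $2$-normalized, consider the numbers $\int_{CX_j(x)}|f_j|^2$ for $z\in G$ and $i(z)\le j\le i_1$. They form a Carleson sequence, by Plancherel's theorem and the decay of the kernels. The same holds for $g$. So \eqref{t2} follows from \eqref{elem2}, Cauchy--Schwarz in $j$, and the John--Nirenberg inequality.

In the second kind, $|v\cdot\zeta|\approx2^{n-j}$. Since $4^j2^{n-j}\ge2^{j/2}$, we may integrate by parts in $t$ outside the range $|N|\approx2^{n-j}$. There the $V^1$ norm of $A_j$ is at most $C2^{-j}$ times a rapidly weighted average of $|f\otimes g|$ at scale $4^j$, and these terms are summable. The ranges $|N|\approx2^{n-j}$ have bounded overlap. So the rest has supremum $\lesssim\sup_j\|A_j\|_\infty$, which gives \eqref{t2}, and has $V^r$ norm $\lesssim(\sum_j\|A_j\|_{V^r}^r)^{1/r}$. One of $f_j,g_j$ is a Littlewood--Paley piece, and the other is dominated by a maximal function. Thus \eqref{t1} follows from \eqref{elem} and the Fefferman--Stein inequality in the direction $v$.

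\smallskip\noindent\textbf{Step 2.} Let $f,g$ be $q$-normalized and supported in intervals of length $O(4^{i_1})$. Write $f=\sum_{H=1,2,4,\dots}f^H$, where $|f^1|\le1$ and, for $H>1$, $|f^H|\approx H$ on its support. Do the same for $g$. In the normalized norms on $Q$, Step 1 gives
\[
\|\mathcal T_\infty(f^H,g^{H'})\|_{2p}\lesssim(HH')^{1-q/2},\qquad\|\mathcal T_r(f^H,g^{H'})\|_{q_0}\lesssim(HH')^{1-q/q_0}.
\]
If $q$ is close to $2$, H\"older's inequality bounds the $L^p$ norm of $\mathcal T_\infty(f^H,g^{H'})$ by a negative power of $HH'$. Summing proves the estimate of the lemma for such $f,g$, with right side $1$.

\smallskip\noindent\textbf{Step 3.} We return to the original functions. Put $d(x')=\inf_{z\in G}(4^{i(z)}+|x'-x|)$. This function is $1$-Lipschitz, so there is a smooth partition of unity $\{\varphi_W\}$ on boundedly overlapping intervals $W$ with $|W|\approx d$ on $2W$. Let $\Pi_W=\chi\big((D-\xi_0)|W|^{1/2}/(C\rho)\big)$. Let $\tilde f$ be the restriction of $\sum_W\Pi_W(\varphi_Wf)$ to the $100$-fold dilate of the horizontal side of $Q$.

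For each $W$ near this dilate, there are $z\in G$ and $j\in[i(z),i_1]$ with $4^j\approx|W|\gtrsim\dist(x,W)$. Up to an error that is negligible at scale $j$, we may replace $f$ in $\Pi_W(\varphi_Wf)$ by a smooth projection to a frequency interval four times as long. If $C_0$ is large, tameness then gives $\|\Pi_W(\varphi_Wf)\|_q^q\lesssim\epsilon^q|W|$. Outside $2W$ this function is negligible and decays rapidly. It follows that $\tilde f/\epsilon$ is $q$-normalized. Define $\tilde g$ likewise.

Let $z\in G$ and $i(z)\le j\le i_1$. The kernel of a packet of scale $j$ is negligible and decays rapidly outside $|x|,|y|\le20\cdot4^j$. The intervals $W$ that meet $[x\pm40\cdot4^j]$ have $|W|\lesssim4^j$. If $C$ is large, their $\Pi_W$ equals $1$ on the frequency support of the packet. Hence replacing $f\otimes g$ by $\tilde f\otimes\tilde g$ changes the value of the packet at $z$ negligibly, also in $V^r$. These errors sum to $O(\epsilon\epsilon')$, and Step 2 completes the proof.
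\end{proof}

\subsection{Estimates for one level}
Whenever a sum selected at $z$ is evaluated at $z+h$, we keep the multiplier selected at $z$. Given $N$, let $\eta_T$ be the solution of $P(c_T,\eta_T)=N$ within $1/4$ of $J_0$. If there is no solution, then $U_T(N,z)$ is negligible, and we ignore $T$.

\begin{lemma}\label{rows}
There are functions $\Theta\ge1$ and $\mathcal J$ with $\fint_{Q_0}\Theta^p\lesssim K^3$ and $\fint_{Q_0}\mathcal J\lessapprox1$ such that the following holds. Let $z\in Q_0$, let $\sJ$ be an interval of scales with least element $j'\geq j(z)$, and put $s=2^{-j'}$.
\begin{enumerate}
\item We have $\sum_{T,T'}\|U^\sJ_{T,T'}\|_{V^r}^{q_0}\le\mathcal J$. Every admissible family with center $(c_T,c_{T'})$, widths $\rho_T,\rho_{T'}$, and scales common to $T$ and $T'$ gives a value $O(\Theta)$ at $z$.
\item For each $N$, the number of non-negligible terms $U^\sJ_{T,T'}(N,z)$ is $\lessapprox K$. Each of them has $|P(c_T,c_{T'})-N|\lesssim s$.
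\item There is a measure $\nu$ of mass $\lessapprox1$, determined by $X_{j'}(y)$, with the following property. For each $N$ there are disjoint intervals $\Omega_T\ni\eta_T$ of length $O(s)$ such that
\[
|U^\sJ_T(N,z)|\lesssim\mu_T:=\Theta K^{-1/2}\big(\nu(\Omega_T)+K^{-4}\big)^{1/2}.
\]
In particular $\sum_T\mu_T^2\lessapprox\Theta^2/K$ and $\sum_T\mu_T\lessapprox\Theta$.
\item Suppose that $P(\zeta_*)=N$ and $|\zeta_*-(c_T,\eta_T)|\lesssim s$. Let $h=\tau\nabla P(\zeta_*)+h'$, where $s^2|\tau|+s|h'|\lesssim\delta$ and $K^{-1}\le\delta\ll1$. Then
\[
|U^\sJ_T(N,z+h)-e^{i\zeta_*\cdot h}U^\sJ_T(N,z)|\lesssim\delta\mu_T .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We apply Lemma \ref{tree} with $\xi_0=c_T$, $\epsilon=\epsilon_k$, and every threshold $K^{-2}\le\epsilon'\lesssim1$. For $\eta_0$ we take the centers $c_{T'}$ and the points of $\Gamma'_{\le k}$. If $T$ has width $1/L$ and scale $j$, we also take the points of $L^{-1}2^{-j}\Z$ within $4\cdot2^{-j}$ of $\Gamma'_{\le k}$. In each case $i_1$ is the largest scale at which both centers exist, and $Q$ is the dyadic square of side $4^{i_1}$ containing $z$.

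Each point of $Q_0$ is involved in $\lessapprox K^2$ such applications. Let $\Theta$ be $1$ plus the largest of the quotients $\mathcal T_\infty/\epsilon\epsilon'$. Then $\fint\Theta^p\lesssim K^3$. If $T'$ has level $l$, then by Lemma \ref{decomp} the sum $U^\sJ_{T,T'}$ is admissible and $z$ is tame with $\epsilon'=\epsilon_l$. Let $\mathcal J$ be the sum of the corresponding $\mathcal T_r^{q_0}$. Then
\[
\fint\mathcal J\lesssim\sum_{-k_0\le l\le k}(KK_l)^{1+3\gamma-q_0/2}\lessapprox1 .
\]
This proves (1).

For (2), let $j$ be the least scale in $\sJ$ common to $T$ and $T'$. Since $\theta$ is a Schwartz function, the pair is negligible unless $|P(c_T,c_{T'})-N|\lesssim2^{-j}$. Now $j$ is the least scale in $\sJ$ of one of the two trees. Once that tree is given, Lemma \ref{decomp}(2) leaves $O(1)$ choices for the other in each class.

For (3), let $\nu$ give mass $\epsilon'^2$ to the center of the frequency interval of each $\epsilon'$-top of $g$ present on $X_{j'}(y)$, for all $\epsilon'\ge K^{-2}$. By \eqref{normal} its total mass is $\lessapprox1$. Let $j_T$ be the least scale of $T$ in $\sJ$, and put $\Omega_T=[\eta_T\pm L\rho_T2^{-j_T}/50]$. The level curves of $P$ have slope at least $1/5$ in modulus, so these intervals are disjoint by Lemma \ref{decomp}(2).

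At scale $j$, only the window $[\eta_T\pm C\rho_T2^{-j}]$ contributes non-negligibly to $U_T$. Let $j_*$ be the largest scale of $T$ in $\sJ$ at which $\chi'_{k,j}$ does not vanish on this window. If there is none, $U^\sJ_T$ is negligible. If $\rho_T=3$, choose $\eta_0\in\Gamma'_{\le k}(X_{j_*}(y))$ within $C2^{-j_*}$ of $\eta_T$. Then $\chi'_{k,j}(\eta_0)=1$ for all $j\le j_*$. If $\rho_T=1/L$, let $\eta_0$ be the point of $L^{-1}2^{-j_*}\Z$ nearest to $\eta_T$.

In both cases, up to negligible terms, $U^\sJ_T(N,z)$ is the value at $N$ of an admissible family with center $(c_T,\eta_0)$ and $\rho'=C\rho_T$. Here $C$ is independent of $L$, so all windows in the definition of tameness lie well inside $\Omega_T$. The argument for Lemma \ref{decomp}(3) now shows that $z$ is tame from $j_T$ as soon as $\epsilon'^2>\min(1,\nu(\Omega_T))$. This proves (3).

For (4), write
\[
e^{ih\cdot(\zeta-\zeta_*)}=e^{i\tau(P(\zeta)-N)}e^{iR(\zeta)}.
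\]
The first factor translates the $t$-profile of scale $j$ by $4^{-j}\tau$. The polynomial $R$ and its derivatives at scale $s$ are $O(\delta)$ for $|\zeta-\zeta_*|\lesssim s$. So multiplication by $e^{ih\cdot(\zeta-\zeta_*)}-1$ turns the admissible family above into $O(\delta)$ times itself, plus packets with coefficients $O(\delta2^{-j}/s)$. These coefficients sum to $O(\delta)$.
\end{proof}

\section{Proof of Theorem \ref{unit}: A unit frequency square}
The bound $\sum_T\mu_T\lessapprox\Theta$ cannot be summed over $k$. The following lemma supplies the missing cancellation.

\begin{lemma}[Key lemma]\label{key}
There is $c>0$ such that $\big(\fint_{Q_0}\sup_N|U|^4\big)^{1/4}\lesssim K^{-c}$.
\end{lemma}
We first deduce the theorem. Part (1) follows from the lemma, \eqref{telescope}, \eqref{localize}, \eqref{sparse} and \eqref{smooth}.

\smallskip\noindent\textbf{Proof of part (2).} We may assume that $m$ is large. Let $\Lambda\supset P(I_0\times J_0)$ be an interval of length $O(1)$ with integer endpoints. It suffices to consider $N,N'\in\Lambda$. By Lemma \ref{key}, the levels $k>m$ can be placed in the error term. So fix $Q_0$ and a sum $U$ of level $k\le m$, and put $A=2^m\ge K$.

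Call $z$ \emph{regular} if $\Theta(z)\le A$ and $\mathcal J(z)\le A$. The other points have relative measure $\lessapprox A^{-1}$. Since $|U|\lessapprox\Theta$, the restriction of $\sup_N|U|$ to those points has normalized $L^4$ norm $O(A^{-1/10})$. It also goes into the error term. Put
\[
\Delta_z(N,N')=\sum_{T,T'}|U_{T,T'}(N,z)-U_{T,T'}(N',z)|.
\]

Fix $y$. Suppose that $z,z'$ are regular points with this second coordinate, and that their first coordinates lie in one dyadic interval of length $2^{j-20m}$. Then
\begin{equation}\label{persist}
|\Delta_z(N,N')-\Delta_{z'}(N,N')|\le1/(2A)\qquad\text{if }|N-N'|\le4^{-j}.
\end{equation}
To see this, use Lemma \ref{rows}(1) and note that there are $O(A^3)$ pairs. By differentiation in $N$, the scales below $j-10m$ contribute $O(A^{-16})$. The other scales are selected identically at $z$ and $z'$. Passing from $z$ to $z'$ multiplies their sum in each $U_{T,T'}$ by a unimodular constant independent of $N$, up to a total error $O(A^{-6})$. Differentiation in $N$ also gives $\Delta_z(N,N')\le1/A$ when $|N-N'|\le4^{-j_1-10m}$.

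Let $j$ decrease from $j_1+10m$ to $0$. At step $j$, consider each interval $\omega=4^{-j}[l,l+1]\subset\Lambda$, $l\in\Z$, and each dyadic $X$ of length $2^{j-20m}$. A \emph{witness} is an interval $[N,N']\subset\omega$ with two properties:
\begin{itemize}
\item it contains no point attached to an ancestor of $X$ at an earlier step;
\item $\Delta_z(N,N')>1/A$ for some regular $z\in X\times\{y\}$.
\end{itemize}
If a witness exists, choose one, and attach the five points of $\omega\cap4^{-j-1}\Z$ to $X$.

After step $j$, at a regular point, every subinterval of such an $\omega$ that is free of attached points has $\Delta_z\le1/A$. Indeed, it lies in one quarter of $\omega$ or is not a witness, and we use induction. It follows that each chosen witness contains one of the five points attached because of it.

Along a nested chain of intervals $X$, the witnesses have bounded overlap. Suppose that several of them, from different steps, contain $N_0$ and have a new point to the left of $N_0$. These new points increase strictly from one step to the next. If the first step is $j$, all later ones are multiples of $4^{-j}$ within $4^{-j}$ of $N_0$, so there are $O(1)$ of them. The same holds to the right of $N_0$.

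At a regular point, \eqref{persist} shows that every witness along its chain has $\Delta_z\ge1/(2A)$. Since $\mathcal J\le A$, there are at most $A^C$ of them. Hence the intervals $X$ that carry points have total length at most $A^C|X_0|$.

Turn each point attached to $X$ at step $j$ into a cut, with $X_e\supset X$ of length $2^{j+1}$. Add the integers in $\Lambda$ as cuts on each unit interval of $X_0$. Then $\sum_e|X_e|\le A^C|X_0|$. At regular points,
\[
|U(N,z)-U(N',z)|\le A^{-1}+CA^2\,\one\{\text{some $e$ has }x\in X_e,\ N\le N_e\le N'\}.
\]

Finally we undo the normalization. Give the cuts from $(\alpha,\alpha',Q_0)$ the weight $w_e=A^C\alpha^2\alpha'\Psi(y)$. The numbers $\alpha'$ that occur at $y$ sum to $O(\Psi(y))$, and any set of powers of two sums to at most twice its maximum. So Cauchy--Schwarz in $\alpha'$ gives the required bound for the increments. Moreover,
\[
\sum_ew_e|X_e|\lesssim A^C\Psi(y)^2\sum_\alpha\alpha^2|\{\Phi>\alpha/2\}|\lesssim A^C\Psi(y)^2\|f\|_2^2 .
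\]
The errors are summed by \eqref{sparse}. For $Z_{\mathrm{sm}}$ we use \eqref{smooth}. For each unit interval $X$ we add cuts at the points of $\Lambda\cap4^{-m}\Z$, with $X_e\supset X$ of length $2^m$ and weight $C(\inf_XMf)^2\Psi(y)^2$. \qed

\subsection{Proof of Key Lemma \ref{key}}
We may assume that $K$ is large. Recall that $B=K^\beta$, and let $\delta\approx B^{-200}$ be a power of two. Measures are taken relative to $Q_0$. Call $z$ \emph{good} if $\mathcal J(z)\le B$ and $M(\one_{Q_0}\Theta^4)(z)\le K^{4\gamma}$. The other points have measure $\lessapprox B^{-1}$. We will show that
\begin{equation}\label{aim}
\sup_N|U(N,z)|\lessapprox B^{-1/2}
\end{equation}
at all good points outside a set of measure $O(B^{-1})$. Since $|U|\lessapprox\Theta$ everywhere, H\"older's inequality then gives the lemma.

\smallskip\noindent\textbf{Blocks and clusters.} We say that a tree \emph{ends} at its least scale. At each $z$, run through the scales in decreasing order and divide them into consecutive \emph{blocks}. Close the current block at $j$ in any of the following cases:
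\begin{itemize}
\item more than $K/B$ of the trees $T$ have ended in it;
\item $2^j\le2K^{100}$;
\item $j$ is the last scale.
\end{itemize}
There are $\lessapprox B$ blocks. Suppose that block $\kappa$ closes at $j$, and write $s=s_\kappa=2^{-j}$. The blocks up to $\kappa$, and all their multipliers, are constant on the dyadic square of side $s^{-2}/4$ containing $z$. We call this square a \emph{$\kappa$-square}, and its dyadic subsquares of side $\delta/s$ are \emph{$\kappa$-cells}.

Let $U^\kappa_T$ be the part of $U_T$ in block $\kappa$. In each interval $[ns,(n+1)s]$, choose a point at distance at least $s/K^2$ from the centers of all trees in the block. We make the same choice throughout the $\kappa$-square. These points divide the trees into \emph{clusters}, and the centers in cluster $n$ lie within $s$ of $\xi_n=ns$. Let $U_n^\kappa$ be the sum of the $U^\kappa_T$ over cluster $n$. Let $W_n$ be its nearest point in the disc $\{|w|\le K^{-3/4}\}$, and put $H_\kappa=\sum_n|U^\kappa_n-W_n|$. Then
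\begin{equation}\label{split}
|U|\le\sum_\kappa\Big(\Big|\sum_nW_n\Big|+H_\kappa\Big),\qquad H_\kappa\le K^{3/4}\sum_n|U_n^\kappa|^2.
\end{equation}
At good points, Lemma \ref{rows}(3) gives
\begin{equation}\label{sizes}
\sum_n|W_n|\lessapprox1,\qquad\sum_n|W_n|^2\lessapprox K^{-3/4},\qquad H_\kappa\lessapprox B^{-1/2}.
\end{equation}
For the last bound, note that at most $K/B$ trees end before the closing scale, and they contribute $\lessapprox B^{-1/2}$. By Lemma \ref{decomp}(2), each cluster contains $O(1)$ other trees. These contribute $\lesssim K^{3/4}\sum\mu_T^2\lessapprox K^{-1/4}$.

Let $\zeta_n=\zeta_n(N)$ be the point of $\{P=N\}$ near $I_0\times J_0$ with first coordinate $\xi_n$. Suppose that $z$ is good and that $z+h$ lies in the same $\kappa$-square. Consider any set of clusters for which $h$ is as in Lemma \ref{rows}(4) with $\zeta_*=\zeta_n$. Summing over that set,
\begin{equation}\label{freeze}
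\sum_n|W_n(N,z+h)-e^{i\zeta_n\cdot h}W_n(N,z)|\le\sum_n|U^\kappa_n(N,z+h)-e^{i\zeta_n\cdot h}U^\kappa_n(N,z)|\lessapprox\delta .
\end{equation}

\smallskip\noindent\textbf{Step 1: A net of radii.} For each good $z$ and each block there is a set $\mathcal N$ of at most $KB^C$ points with two properties. On each complementary interval,
\begin{equation}\label{net}
\sum_T|U^\kappa_T(N,z)-U^\kappa_T(N',z)|\lessapprox\delta .
\end{equation}
Also, each complementary interval on which $\sum_T|U^\kappa_T|$ exceeds $\delta$ somewhere has length at most $s$.

To construct $\mathcal N$, divide $\R$ greedily, for each pair $(T,T')$, into intervals on which $U^\kappa_{T,T'}$ oscillates by at most $\delta/K$. By Lemma \ref{rows}(1) this takes at most $K^2B^C$ points in all. List them in increasing order, with multiplicity, and keep every $\lfloor\delta^2K\rfloor$-th one. Between two kept points, at most $\delta^2K$ trees $T$ have a dividing point. By Lemma \ref{rows}(3) these trees contribute $\lessapprox\delta$ to \eqref{net}. By Lemma \ref{rows}(2) the others also contribute $\lessapprox\delta$.

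If $\sum_T|U^\kappa_T(N,z)|>\delta$, then $\gtrapprox\delta^2K$ pairs have $|P(c_T,c_{T'})-N|\lesssim s$. There are $\lessapprox K^2$ pairs in all. So these $N$ lie in at most $KB^C$ intervals of length $s$, and we add their endpoints to $\mathcal N$.

\smallskip\noindent\textbf{Step 2: Curvature.} We claim that in each $\kappa$-square
\begin{equation}\label{curv}
\sup_N\Big|\sum_nW_n\Big|\lesssim B^{-2}
\end{equation}
at all good points outside a set of relative measure $K^{-1/4}$. Write
\[
\Big|\sum_nW_n\Big|^2=\sum_n|W_n|^2+\sum_{d=s,2s,4s,\dots}G_d,\qquad G_d=\sum_{d\le|\xi_n-\xi_{n'}|<2d}W_n\overline{W_{n'}}.
\]
The first sum is small by \eqref{sizes}. Call $d$ \emph{popular} if $G_d$ involves at least $K^2B^{-20}$ pairs of trees. There are $\lessapprox B^{20}$ popular values.

\emph{Unpopular distances.} Take a horizontal segment of a cell, and a good point $z_0$ on it. By \eqref{freeze} and \eqref{net}, up to an error $\lessapprox\delta$ it suffices to consider $KB^C$ values of $N$ and the trigonometric polynomials
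\[
\widetilde G_d(h)=\sum_{d\le|\xi_n-\xi_{n'}|<2d}(W_n\overline{W_{n'}})(N,z_0)\,e^{i(\xi_n-\xi_{n'})h}.
\]
We have $\sum_d\|\widetilde G_d\|_\infty\lessapprox1$. For unpopular $d$, Cauchy--Schwarz gives
\[
\|\widetilde G_d\|_\infty\lesssim KB^{-10}\sum_T\mu_T^2\lessapprox B^{-10}.
\]
By the Littlewood--Paley inequality, the sum over unpopular $d$ has normalized $L^u$ norm $\lessapprox B^{-5}$ on a period, for every fixed $u$. Take $u=20/\beta$. Then this sum exceeds $B^{-4}$ on at most a proportion $K^{-5}$ of the segment. A union bound over the values of $N$ finishes this case.

\emph{Popular distances.} Write $G_d=\sum_IG_{d,I}$, according to the dyadic interval $I$ of length $d$ that contains $\xi_n$. Given $N$ and $I$, choose a dyadic $J$ of length $d$ such that $I\times J$ contains one of the points $\zeta_n$. All clusters that occur in $G_{d,I}$ have $\zeta_n$ within $O(d)$ of $I\times J$.

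Call $I\times J$ \emph{rich} if the clusters with $\xi_n\in I$ contain at least $KB^{-60}$ trees and $\nu(CJ)\ge B^{-60}$. If it is not rich, Lemma \ref{rows}(3) gives $\sum_{\xi_n\in I}|W_n|\lessapprox B^{-30}$. So the squares that are not rich contribute $\lessapprox B^{-30}$ to $G_d$, and $\lessapprox B^{-10}$ in all. There are $\lessapprox B^{140}$ rich squares with popular side. It therefore suffices to prove $|G_{d,I}|\lesssim B^{-150}$ for each of them, for all $N$ assigned to it.

Fix a rich square, and let $v$ be the value of $\nabla P$ at one of the points $\zeta_n$ in it. Tile the plane by translates of the parallelogram
\[
\{\tau v+(h',0):\ |\tau|\le\delta/(sd),\ |h'|\le\delta/s\}.
\]
Consider a translate that contains a good point $z_0$ of the $\kappa$-square. Since $\nabla P(\zeta_n)-v=O(d)$, the estimate \eqref{freeze} applies to all points $z_0+h$ of the square in this translate. If $|N-N'|\le s$, the phases $(\zeta_n-\zeta_{n'})\cdot h$ for $N$ and for $N'$ differ by $O(ds|h|)=O(\delta)$. By Step 1 it again suffices to consider $KB^C$ values of $N$ and the sums
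\[
\sum_{n,n'}(W_n\overline{W_{n'}})(N,z_0)\exp\big(i(\xi_n-\xi_{n'})h'+i\tau v\cdot(\zeta_n-\zeta_{n'})\big).
\]

The curve $\{P=N\}$ has curvature $\approx1$. So for fixed $n-n'$, the numbers $v\cdot(\zeta_n-\zeta_{n'})$ are separated by $\gtrsim sd$. Each rectangle of size $s\times sd$ thus contains $O(1)$ of the frequencies in $(h',\tau)$. By almost orthogonality, the mean square of the sum over the parallelogram is
\[
\lesssim\delta^{-2}\Big(\sum_n|W_n|^2\Big)^2\le B^CK^{-3/2}.
\]
Apply Chebyshev's inequality, and sum over the values of $N$ and the rich squares. The exceptional set has relative measure at most $B^CK^{-1/2}$. This proves \eqref{curv} if $\beta$ is small.

\smallskip\noindent\textbf{Step 3: Orthogonality within clusters.} Let $\mathcal C$ be a $\kappa'$-cell that contains a good point, and let $\kappa\ge\kappa'+200\log_2K$. We claim that for each fixed $N$
\begin{equation}\label{orth}
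\fint_{\mathcal C}\sum_n|U_n^\kappa(N,z)|^2\,dz\lessapprox K^{-1}.
\end{equation}
The diagonal terms $|U^\kappa_T|^2$ are controlled by Lemma \ref{rows}(3). Consider two trees $T_1,T_2$ in one cluster, and let $d=|c_{T_1}-c_{T_2}|$. If $d>2K^{-100}$, then $s_\kappa>K^{-100}$, so the block consists of one scale. Its clusters then have $O(1)$ trees, and such terms are dominated by the diagonal.

Suppose that $d\le2K^{-100}$. By Lemma \ref{decomp}(2), all scales of $T_1$ and $T_2$ satisfy $2^{-j}\lesssim d$, and $U^\kappa_{T_1}\overline{U^\kappa_{T_2}}$ has spectrum in $|\xi|\ge d/2$. If $s_\kappa>K^2d$, the two trees are automatically in one cluster. So the event that they both occur in block $\kappa$ and share a cluster is determined by the scales with $2^{-j}\le2K^2d$. The same is true of their multipliers. Inside $\mathcal C$, this event is therefore a union of dyadic squares of side at least $K^{90}/d$, on each of which the two multipliers are fixed.

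Take one such square, with horizontal side $X$. A function $F$ with spectrum in $|\xi|\ge d/2$ satisfies, for every $u$,
\[
\Big|\int_XF\Big|\lesssim_u\int|F(x)|\big(1+d\,\dist(x,\partial X)\big)^{-u}dx .
\]
Translation multiplies each bump by a character. So Lemma \ref{rows}(1) gives
\[
|U^\kappa_{T_i}(N,z+(h,0))|\lesssim K^2(1+d|h|)^{O(1)}\Theta(z).
\]
Hence the integral of $U^\kappa_{T_1}\overline{U^\kappa_{T_2}}$ over the square is $\lesssim K^4\int\Theta^2$, where the last integral is over the part of the square within $1/d$ of its vertical sides. Each point of $\mathcal C$ is involved in at most $K^3$ pairs. So these boundary layers have overlap at most $K^3$ and total measure $O(K^{-87}|\mathcal C|)$. Since $\fint_{\mathcal C}\Theta^4\lessapprox1$, Cauchy--Schwarz gives \eqref{orth}.

Suppose that a $\kappa$-cell contains a good point with $H_\kappa(N,\cdot)>B^{-2}/2$. By \eqref{freeze}, $H_\kappa(N,\cdot)>B^{-2}/4$ on the whole cell. So \eqref{split} and \eqref{orth} show that
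\begin{equation}\label{cond}
\text{such $\kappa$-cells cover at most a proportion $K^{-1/5}$ of }\mathcal C.
\end{equation}

\smallskip\noindent\textbf{Step 4: Few blocks have large clusters.} Suppose that, for some good $z$ and some $N$, we have $H_\kappa(N,z)>B^{-2}$ for more than $5000\log_2K$ blocks. Choose among them $\kappa_0<\dots<\kappa_{20}$, with gaps at least $200\log_2K$.

In each $\kappa_0$-cell that contains good points, fix one such point $z_0$, and let $\mathcal N$ be its net for block $\kappa_0$. Write $s=s_{\kappa_0}$. For the cell of $z$, \eqref{freeze} gives $\sum_T|U_T^{\kappa_0}(N,z_0)|\ge B^{-2}/2$. As a function of $N$, each $U^{\kappa_0}_T$ has spectrum in $|t|\ge s^{-2}/4$. It is therefore annihilated by convolution with a suitable Schwartz function of integral $1$ and width $s^2$. If $\dist(N,\mathcal N)>Ks^2$, this fact and \eqref{net} would give $\sum_T|U_T^{\kappa_0}(N,z_0)|\lessapprox\delta$, a contradiction. So $|N-N_0|\le Ks^2$ for some $N_0\in\mathcal N$.

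All scales in the blocks $\kappa_1,\dots,\kappa_{20}$ have $4^j\le K^{-200}s^{-2}$. Differentiating in $N$ and using Lemma \ref{rows}(1), we get $H_{\kappa_i}(N_0,z)>B^{-2}/2$ for $1\le i\le20$. Now fix the indices, the cell and $N_0$. Twenty applications of \eqref{cond} show that such points $z$ fill at most a proportion $K^{-4}$ of the cell. There are at most $KB^C$ choices of $N_0$ and of the indices. So all such points together have measure at most $K^{-2}$.

Outside this set, \eqref{sizes} gives $\sum_\kappa H_\kappa\lessapprox B^{-1}+B^{-1/2}$ for every $N$. Together with \eqref{split} and \eqref{curv}, this proves \eqref{aim}. \qed

\section{Proof of Theorem \ref{main}: Circular sums}
\subsection{Reduction to a martingale}
By reflection, we may assume that $f$ and $g$ have positive spectrum. Let $F_l$ be the part of $f\otimes g$ with $2^l\le\max(\xi,\eta)<2^{l+1}$. If $2^l\le R<2^{l+1}$, then
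\[
S_R(f\otimes g)=f_{(0,2^{l-1})}\otimes g_{(0,2^{l-1})}+S_RF_{l-1}+S_RF_l .
\]
The first term is controlled by Carleson's theorem. Each $F_l$ is a sum of two orthogonal products. By orthogonality, symmetry and scaling, it suffices to treat $g$ with spectrum in $[1,2)$ and $f$ with spectrum in $(0,2)$. By a limiting argument we may take $f=\sum_{n=0}^{n_0}f_n$, where $f_n$ has spectrum in $[2^{-n},2^{1-n})$.

Put $G(N)=\one_{\{\eta^2<N\}}(D)g(y)$ and
\[
Y[f](N,\cdot)=\big(\one_{\{\xi^2+\eta^2<N\}}-\one_{\{\eta^2<N\}}\big)(D)(f\otimes g).
\]
Carleson's theorem controls $f(x)G(N)$. It remains to bound $\sum_nY[f_n]$.

Let $\vartheta$ be uniformly distributed in $[0,2^{n_0})$. Let $\mathcal G_n$ be the dyadic grid of length $2^n$, shifted by $\vartheta$, and let $x_n$ be the left endpoint of its interval containing $x$. Put $h=\one_{[0,1/2)}-\one_{[1/2,1)}$ and $h_n(x)=h(2^{-n}(x-x_n))$. The operator $u\mapsto\E_\vartheta[u(x_n)h_n(x)]$ has multiplier $\int_0^1h(t)e^{-it2^n\xi}dt$, which is bounded away from zero on the spectrum of $f_n$. Let $f_n'$ be obtained by dividing $\widehat f_n$ by this multiplier. Then
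\[
\sum_nY[f_n](N,z)=\E_\vartheta\,\mathcal M(N,x),\qquad\mathcal M(N,x)=\sum_nc_n(N)h_n(x),
\]
where $c_n(N)=Y[f_n'](N,x_n,y)$. For fixed $\vartheta$ and $y$, this is a martingale as $n$ decreases. We call a sequence $(\pi_n)$ \emph{predictable} if each $\pi_n$ is constant on the intervals of $\mathcal G_n$.

For each $n$, write $g=\sum_Jg_J$ over the dyadic intervals $J$ of length $4^{-n}$. This splits $c_n=\sum_Jc_{n,J}$. Each $c_{n,J}$ vanishes unless $N$ lies in an interval of length $O(4^{-n})$, and these intervals have bounded overlap. The substitution $\xi=2^{-n}\xi'$, $\eta=4^{-n}\eta'$, $N=4^{-n}N'$ turns the disc into $\{\xi'^2+4^{-n}\eta'^2<N'\}$. So Theorem \ref{unit} applies to $f_n'\otimes g_J$. In the original variables its cuts still satisfy $N_e\in4^{-j_e}\Z$ and $|X_e|=2^{j_e}$.

Call a cut \emph{visible} at $x$ if $X_e$ meets the interval of $\mathcal G_{j_e}$ containing $x$. A cut belonging to $(n,J)$ has $j_e\ge n$, so it is visible whenever $x_n\in X_e$. Define $\Xi\ge0$ by
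\begin{align*}
\Xi^2={}&\sum_{n,J}\sup_N|c_{n,J}|^2+V_3g(y)^2\sum_n|f_n'(x_n)|^2\\
&+\sum_{m\ge0}\sum_{n,J}\Big(2^{c_1m}\mathcal E_m^{n,J}(x_n,y)^2+2^{-(C_1+1)m}\sum_{e\text{ visible}}w_e\Big),
\end{align*}
where the last sum is over the cuts belonging to $(m,n,J)$. The difference $x-x_n$ is uniformly distributed in $[0,2^n)$. So Theorem \ref{unit} and \eqref{var} show that $\E_\vartheta\int\Xi^2dx$ is dominated by a function of $y$ with integral $O(\|f\|_2^2\|g\|_2^2)$. It remains to prove, for fixed $\vartheta$ and $y$, that
\begin{equation}\label{mart}
\int\sup_N|\mathcal M(N,x)|^2dx\lesssim\int\Xi^2dx .
\end{equation}

\subsection{A predictable cover}
\begin{lemma}\label{cover}
Let $\lambda>0$, $m\ge0$ and $\delta_m=2^{-c_1m/2}$. There are $O(2^{Cm})$ predictable sequences $\pi$, each with $\|\pi\|_{\ell^2}\lesssim\Xi$, such that the following holds. Whenever $\Xi(x)\le\lambda$ and $N\in\R$, one of them satisfies $\|c(N)-\pi\|_{\ell^2}\lesssim\delta_m\lambda$ at $x$.
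\end{lemma}
\begin{proof}
We use only the cuts of index $m$. For each $n$, only $O(1)$ of the $c_{n,J}$ are nonzero at $N$ or at $N'$. So Theorem \ref{unit}(2) gives
\begin{equation}\label{incr}
\|c(N)-c(N')\|_{\ell^2}^2\lesssim\delta_m^2\Xi^2+\sum_{\substack{e\text{ visible}\\ N\le N_e\le N'}}w_e+\Big(\operatorname*{osc}_{[N,N']}G\Big)^2\sum_n|f_n'(x_n)|^2 .
\end{equation}

For $\omega=4^{-n}[l,l+1)$ with $l\in\Z$, put $u(\omega)=\sup_\omega|c_n|^2$. Then $\sum_{n,\omega}u(\omega)\lesssim\Xi^2$. Go through these intervals by increasing length, and from left to right for each length. \emph{Mark} $\omega$ if $\sum u(\omega')>\delta_m^2\lambda^2$, where the sum is over those $\omega'\subset\omega$ that lie in no smaller marked interval. If $\Xi\le\lambda$, there are $O(\delta_m^{-2})$ marks. The marks of length at most $4^{-n}$ are determined by $\mathcal G_n$.

Let $\omega$ be marked, of length $4^{-n_1}$. A cut in the interior of $\omega$ has $j_e>n_1$. Its visibility is therefore determined by $\mathcal G_{n_1}$. Divide the interior of $\omega$ by points so that each remaining open interval has two properties: it carries visible weight at most $\delta_m^2\lambda^2$, and $G$ oscillates on it by at most $\delta_mV_3g(y)$. Form a list consisting of these points, the left endpoint of $\omega$, and one point from each open interval. If the division is made greedily, the list is determined by $\mathcal G_{n_1}$. It has $O(2^{Cm})$ entries when $\Xi\le\lambda$.

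For $i,i'\lesssim2^{Cm}$, let $\omega$ be the $i$-th marked interval, of length $4^{-n_1}$, and let $\widehat N$ be the $i'$-th entry of its list. Define $\pi_n=c_n(\widehat N)\one_{n\le n_1}$. If there is no such interval or entry, let $\pi=0$. These sequences are predictable. We also include the zero sequence.

Given $N$, let $\omega$ be the smallest marked interval containing it. The quarter of $\omega$ containing $N$ is unmarked, so $\sum_{n>n_1}|c_n(N)|^2\le\delta_m^2\lambda^2$. The terms with $n\le n_1$ are approximated by \eqref{incr}, for a suitable $\widehat N$ in the list. If no marked interval contains $N$, the zero sequence works.
\end{proof}

\subsection{Chaining}
Suppose that $\Xi(x)\le\lambda$. Then $c(N)=\sum_{m\ge0}(\pi^m-\pi^{m-1})$, where $\pi^m$ belongs to the $m$-th cover, $\pi^{-1}=0$, and $\|\pi^m-\pi^{m-1}\|_{\ell^2}\le C\delta_m\lambda$.

There are $O(2^{Cm})$ possible differences $\pi^m-\pi^{m-1}$. Stop each of them just before its $\ell^2$ norm exceeds $C\delta_m\lambda$. The stopped sequence $d$ is predictable, and $\|d\|_{\ell^2}\lesssim\min(\Xi,\delta_m\lambda)$. For $u\ge3$, Burkholder's inequality gives
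\[
\Big|\Big\{\Big|\sum_nd_nh_n\Big|>\delta_m^{1/2}\lambda\Big\}\Big|\lesssim_u\delta_m^{u/2-3}\int\min(\Xi/\lambda,1)^3dx .
\]
Choose $u$ so large that $\sum_m2^{Cm}\delta_m^{u/2-3}<\infty$. Since $\sum_m\delta_m^{1/2}<\infty$, we obtain
\[
\big|\big\{\sup_N|\mathcal M|>C\lambda\big\}\big|\lesssim\int\min(\Xi/\lambda,1)^3dx .
\]
Integrating against $\lambda\,d\lambda$ proves \eqref{mart}, and hence Theorem \ref{main} on $\R^2$.

For $\T^2$, let $f,g$ be trigonometric polynomials. Let $w\ne0$ be a band-limited Schwartz function, and put $w_t(x)=w(tx)$. If $t$ is small, then for all $R$ with $R^2\in\Z+\frac12$,
\[
S_R(fw_t\otimes gw_t)=(w_t\otimes w_t)\,S_R(f\otimes g).
\]
Apply the Euclidean inequality, multiply by $t$, and let $t\to0$. The general periodic case follows by density. \qed

\section{Further discussions}
By Fubini's theorem, Corollary \ref{trace} has a consequence for the bilinear disc multiplier. If $f,g\in L^2(\T)$, then for almost every translate $g(\cdot+t)$,
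\[
\sum_{n^2+m^2<R^2}\widehat f(n)\widehat g(m)e^{imt}e^{i(n+m)x}\longrightarrow f(x)g(x+t)\quad\text{for almost every }x.
\]
Our argument does not reach a prescribed translate, since Step 2 of the key lemma averages over two-dimensional sets.

In the language of operators, the full conjecture of Lusin concerns Hilbert--Schmidt kernels, and we have proved it for trace class kernels. For a kernel of rank $n$, Corollary \ref{trace} gives \eqref{goal} with constant $O(\sqrt n)$. We do not know whether this can be lowered to a power of $\log n$, which would give convergence in every Schatten class of exponent less than $2$. The general $L^2$ case remains open, as does the case of products of three or more factors.

\end{document}
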